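\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\MC}{\mathcal{MC}}
\newcommand{\Sets}{\mathcal Sets}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Lan}{Lan}
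\DeclareMathOperator{\Tow}{Tow}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Homotopy limits and cocomplete homotopy theories]{Every cocomplete homotopy theory is a homotopy limit of model categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary: 18N40; Secondary: 18N60, 18N55, 55U35}

\keywords{model categories, $(\infty,1)$-categories, homotopy limits, Bousfield localization, small presheaves}

\begin{abstract}
We prove that the homotopy limits of diagrams of model categories and left Quillen functors are exactly the locally small cocomplete $\infty$-categories. Each of these is already the homotopy fiber product of two right Bousfield localizations of a proper simplicial model category, which can be taken to be stable when the $\infty$-category is. We also classify the indexing categories over which homotopy limits of model categories are always complete, and show that the homotopy theory of all model categories has neither homotopy pullbacks nor homotopy pushouts.
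\end{abstract}

\maketitle

\section{Introduction}

Since their introduction by Quillen \cite{quillen}, model categories have been the standard way to present a homotopy theory, and new homotopy theories are often assembled from diagrams of old ones. To\"en used homotopy fiber products of model categories in his work on derived Hall algebras \cite{toen}. Bergner studied them in \cite{fiberprod}, and in \cite{holim} defined the homotopy limit of an arbitrary diagram of left Quillen functors and compared it with the limit of the associated $(\infty,1)$-categories. Related constructions and comparisons are due to Barwick \cite{barwick} and Harpaz \cite{harpaz}, and applications are surveyed in \cite{revisited}.

Two difficulties are pointed out in \cite{holim}. The first is that the homotopy limit is only a category with weak equivalences; a model structure for it is obtained under hypotheses of combinatoriality and right properness. The second is that no model category of model categories is available in which to take the limit. Whether there is one, in a suitable 2-categorical sense, had been asked by Hovey \cite[8.1]{hovey}.

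For combinatorial model categories, both matters are now well understood. Pavlov proved that their homotopy theory is that of presentable $\infty$-categories \cite{pavlov}, so it is closed under homotopy limits. Barton showed that the 2-category of model categories lacks pullbacks, so that Hovey's question as posed has a negative answer. He then repaired the defect, in the enriched combinatorial case, by passing to a larger 2-category \cite{barton}. These results rest on presentability, and they do not say what a homotopy limit of general model categories can be.

In this paper we answer that question. A homotopy limit along left Quillen functors is always locally small and cocomplete, and our main result, Theorem \ref{main}, is that there is no other restriction. \emph{Every locally small cocomplete $\infty$-category is the homotopy fiber product of two right Bousfield localizations of a single proper simplicial model category.} It is also the homotopy limit of a tower of such localizations, and if it is stable then so are all the model categories. Thus a single homotopy pullback leads from model categories to all cocomplete homotopy theories, which is the generality of cofibration categories in the work of Szumi\l o \cite{szumilo}.

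Since the homotopy theory of a model category is also complete, it follows that no construction can make every homotopy limit into a model category. In Section \ref{shapes} we determine exactly which indexing categories always give complete homotopy limits. We also show there that the homotopy category of model categories has no weak pullbacks or pushouts. Hence, for the class of all model categories, no enlargement with the same homotopy category can give a positive answer to Hovey's question.

It has long been known that an intersection of reflective subcategories need not be reflective; see \cite{ar}, \cite{bk}, \cite{kelly}, and \cite{tar}. The first half of our proof, in Section \ref{inter}, shows that every complete homotopy theory is an intersection of two left exact localizations. The second half, in Section \ref{model}, realizes these localizations by model categories. We use small presheaves, following Day and Lack \cite{dl} and Chorny and Dwyer \cite{cd}. The model structure of \cite{cd} requires an indexing category with strict limits, which a complete $\infty$-category does not provide, and the main work of Section \ref{model} is to find a substitute.

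\section{Model categories and their homotopy theories}

In this section we fix conventions and record a localization result.

Fix an uncountable strongly inaccessible cardinal $\kappa$. A set is \emph{small} if its cardinality is less than $\kappa$, and $\Ord$ is the ordered set of small ordinals. Every small subset of $\Ord$ is bounded. A category or $\infty$-category is \emph{locally small} if its mapping spaces are essentially small and it has at most $\kappa$ equivalence classes of objects; the second condition just says that the objects form a class. The words \emph{complete} and \emph{cocomplete} refer to small diagrams. We use quasi-categories as in \cite{htt}, and write $\cS$ for the $\infty$-category of small spaces.

A \emph{model category} is a locally small, complete and cocomplete category satisfying the axioms of \cite[3.3]{ds}. As in \cite{ds} and \cite{cd}, factorizations are not required to be functorial. We write $\M_\infty$ for the $\infty$-category obtained from the cofibrant objects of $\M$ by inverting the weak equivalences. It corresponds to the complete Segal space $L_C\M$ of \cite{holim}. We use the following standard facts. The $\infty$-category $\M_\infty$ is locally small, complete, and cocomplete \cite[\S 2.5]{bhh}. A Quillen pair induces an adjunction of $\infty$-categories \cite{mg}. If $\M$ is simplicial, then $\M_\infty$ is the coherent nerve of the simplicial category $\M^{cf}$ of cofibrant and fibrant objects \cite[\S 1]{hinich}.

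A \emph{left Bousfield localization} of $\M$ is a model structure on the same category with the same cofibrations and at least as many weak equivalences. The identity functor from it to $\M$ is right Quillen. Right Bousfield localizations are dual. A \emph{left exact localization} of an $\infty$-category is a reflective full subcategory, closed under equivalences, whose reflection $L$ preserves finite limits.

The next result is a form of the theorem of Bousfield and Friedlander \cite[Appendix A]{bf}; another version without functoriality is given in \cite[Appendix A]{bc}. We include the proof because our localizations are given only on $\M_\infty$.

\begin{prop} \label{loc}
Let $\M$ be a proper simplicial model category and let $L$ be the reflection onto a left exact localization of $\M_\infty$. Then $\M$ has a proper simplicial left Bousfield localization $\M_L$ whose weak equivalences are the maps inverted by $L$. The right derived functor of the identity $\M_L \to \M$ identifies $(\M_L)_\infty$ with the image of $L$.
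\end{prop}

\begin{proof}
Call an object of $\M$ \emph{local} if it is fibrant and lies in the image of $L$. Call $X \to Y$ an \emph{$L$-equivalence} if $L$ inverts it, and \emph{$L$-cartesian} if $X \simeq Y \times_{LY} LX$ in $\M_\infty$. Since $L$ is left exact, both classes are closed under composition, retracts, and pullbacks in $\M_\infty$. Their intersection is the class of equivalences. An \emph{$L$-fibration} is a fibration which is $L$-cartesian, so the $L$-fibrations which are $L$-equivalences are the acyclic fibrations of $\M$. It remains to prove one factorization axiom and one lifting axiom. By properness, pushouts along cofibrations and pullbacks along fibrations remain such in $\M_\infty$.

Every $X$ has a cofibration $X \to \widehat X$ which is an $L$-equivalence with local target. Indeed, represent the unit of $L$ by a cofibration out of a cofibrant replacement $X'$ of $X$, push out along $X' \to X$, and take a fibrant replacement. Given $f \colon X \to Y$, apply this construction to $X$ and then to $Y \amalg_X \widehat X$. We get a map $q \colon \widehat X \to \widehat Y$ of local objects, receiving a map from $f$ whose components are $L$-equivalences. After factoring $q$, we may assume it is a fibration. Then $Y \times_{\widehat Y} \widehat X \to \widehat X$ is an $L$-equivalence, and hence so is $X \to Y \times_{\widehat Y} \widehat X$. Factor the latter as a cofibration $i$ followed by an acyclic fibration. We obtain $f=pi$, where $i$ is a cofibration and an $L$-equivalence, and $p$ is the composite of an acyclic fibration and a pullback of $q$. In particular $p$ is an $L$-fibration.

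If $f$ is itself an $L$-fibration, then $i$ is $L$-cartesian, hence a weak equivalence, and so $f$ is a retract of $p$. Thus the $L$-fibrations are generated, under composition, pullback, and retracts, by acyclic fibrations and fibrations between local objects. For the lifting axiom it therefore suffices to lift a cofibration $A \to B$ which is an $L$-equivalence against a fibration $q$ between local objects. By left properness we may assume that $A$ and $B$ are cofibrant \cite[13.2.1]{hirsch}; the proof of that result does not use functorial factorizations. Then
\[ \Map(B,\widehat X) \to \Map(A,\widehat X) \times_{\Map(A,\widehat Y)} \Map(B,\widehat Y) \]
is an acyclic Kan fibration, and the lift exists.

The model category $\M_L$ is proper since $L$-equivalences are stable under pushouts and pullbacks in $\M_\infty$. To see that it is simplicial, we need only check that the pullback-cotensor of an $L$-fibration with a monomorphism of simplicial sets is an $L$-fibration. It suffices to do so for the generators above, where it holds because local objects are closed under homotopy limits. Finally, the fibrant objects of $\M_L$ are the local ones, which gives the last statement.
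\end{proof}

\section{Homotopy theories arising as homotopy limits}

Let $\MC$ denote the category of model categories and left Quillen functors.

\begin{definition}
Let $\D$ be a small category. The \emph{homotopy limit} of a diagram $\D \to \MC$, $d \mapsto \M_d$, is the $\infty$-category $\lim_{d \in \D} (\M_d)_\infty$.
\end{definition}

This is the homotopy theory with which the explicit construction of \cite[\S 3]{holim} is compared in \cite[\S 5]{holim} and \cite{harpaz}. We take it as the definition, so our arguments do not depend on those comparisons.

\begin{theorem} \label{main}
For an $\infty$-category $\cC$, the following are equivalent.
\begin{enumerate}
\item $\cC$ is locally small and cocomplete.
\item $\cC$ is equivalent to the homotopy limit of a small diagram of model categories and left Quillen functors.
\item $\cC$ is equivalent to the homotopy limit of a diagram of identity functors
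\[ \M_1 \to \M_0 \leftarrow \M_2 \]
between proper simplicial model categories, where $\M_1$ and $\M_2$ are right Bousfield localizations of $\M_0$.
\item $\cC$ is equivalent to the homotopy limit of a tower of identity functors
\[ \cdots \to \M_2 \to \M_1 \to \M_0 \]
between proper simplicial model categories, where each $\M_{n+1}$ is a right Bousfield localization of $\M_n$.
\end{enumerate}
If $\cC$ is also stable, then the model categories in (3) and (4) can be chosen to be stable.
\end{theorem}

Each of (3) and (4) implies (2), and (2) implies (1) as follows. Products and pullbacks of cocomplete $\infty$-categories along colimit-preserving functors are cocomplete, with colimits formed componentwise \cite[5.4.5.5]{htt}, and hence the same holds for all small limits. The mapping spaces of such a limit are small limits of small spaces, and it has at most $\kappa^{<\kappa}=\kappa$ equivalence classes of objects. The remaining implications are proved in Section \ref{proof}.

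The model categories in the theorem cannot all be combinatorial unless $\cC$ is presentable, and we do not claim that they have functorial factorizations. We now give some cocomplete homotopy theories which are not complete. They are homotopy fiber products of model categories, but are not presented by any model category.

\begin{example}
The ordered set $\Ord$ is cocomplete and has no terminal object. The same holds for the category of coalgebras for the covariant power set functor, since a terminal coalgebra would be in bijection with its power set.
\end{example}

\begin{example}
Let an object of $\cC$ consist of a spectrum $X$ and maps of spectra $u_\alpha \colon \bigoplus_{\mathbb N} X \to Y_\alpha$, for $\alpha \in \Ord$, which are equivalences for all large $\alpha$. Then $\cC$ is stable, locally small, and cocomplete. The functors taking an object to $X$ and to $Y_\alpha$ are corepresentable, so any product which exists is formed componentwise. Since $\bigoplus \prod \mathbb S \to \prod \bigoplus \mathbb S$ is not an equivalence, $\cC$ does not have countable products. So even a homotopy fiber product of proper simplicial stable model categories can fail to have products.
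\end{example}

From now until the end of Section \ref{proof} we work with the dual statement, which concerns the complete $\infty$-category $\K=\cC^\op$ and left Bousfield localizations.

\section{Complete homotopy theories as intersections of localizations} \label{inter}

For a locally small $\infty$-category $\K$, a presheaf $\K^\op \to \cS$ is \emph{small} if it is left Kan extended from a small full subcategory, or equivalently if it is a small colimit of representables. The small presheaves form a locally small $\infty$-category $\cP(\K)$, and the Yoneda embedding $y \colon \K \to \cP(\K)$ is the free cocompletion \cite[5.3.6.2]{htt}. For $h \colon \K \to \cS$ we write $h_! \colon \cP(\K) \to \cS$ for the colimit-preserving extension.

For the rest of this section, $\K$ is locally small and complete. Our first lemma is the analogue of results of Day and Lack \cite{dl}.

\begin{lemma} \label{flat}
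Small presheaves on $\K$ are closed under small limits. If $h \colon \K \to \cS$ preserves small limits, then so does $h_!$.
\end{lemma}

\begin{proof}
Given a small diagram in $\cP(\K)$, choose a small regular cardinal $\lambda$ for which it is $\lambda$-small. Then choose a small full subcategory $\K_0$, closed under $\lambda$-small limits, from which all its terms are extended. Left Kan extension is fully faithful, so the diagram comes from $\cP(\K_0)$.

The restriction of $h$ to $\K_0$ preserves $\lambda$-small limits, so it is a $\lambda$-filtered colimit of functors $\Map(k_j,-)$ \cite[5.3.5.4]{htt}. The composite of $\cP(\K_0) \to \cP(\K)$ with $h_!$ is therefore $x \mapsto \colim_j x(k_j)$, which preserves $\lambda$-small limits \cite[5.3.3.3]{htt}. When $h=\Map(k,-)$, the functor $h_!$ is evaluation at $k$. Hence $\cP(\K_0) \to \Fun(\K^\op,\cS)$ preserves $\lambda$-small limits, which proves the first statement. The second then follows from the case of general $h$.
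\end{proof}

In particular $\cP(\K)$ is complete, and so is $\Q=\cP(\cP(\K))$. There are two embeddings $F,G \colon \cP(\K) \to \Q$. The functor $F$ is the Yoneda embedding of $\cP(\K)$, and $G$ is the colimit-preserving functor with $Gy=Fy$. Restriction along $y$ takes $Fx$ to $x$ and preserves limits and colimits, so it defines a functor $r \colon \Q \to \cP(\K)$. Checking on representables shows that $G \dashv r \dashv F$ and $rG \simeq \mathrm{id} \simeq rF$. Thus $G$ and $F$ are both fully faithful.

\begin{lemma} \label{images}
The functor $G$ preserves small limits. An object of $\Q$ lies in the essential images of both $F$ and $G$ if and only if it is equivalent to $Fyk$ for some $k$ in $\K$.
\end{lemma}

\begin{proof}
For $m$ in $\cP(\K)$, the functor $x \mapsto (Gx)(m)$ is $h_!$ for $h=\Map(m,y(-))$. Since $h$ preserves limits, Lemma \ref{flat} gives the first statement.

If $Fx$ is in the image of $G$, then $Fx \simeq \colim_i Fyk_i$ for a small diagram in $\K$. Evaluating at $x$, we find that the identity of $x$ factors through some $yk_i$. Since $\K$ is complete, it is idempotent complete, so $x$ is representable. The converse holds because $Fy=Gy$.
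\end{proof}

The image of $F$ is a left exact localization of $\Q$, but the image of $G$ is coreflective and need not be reflective. We deal with this by joining the two images with a tower of length $\Ord$.

\begin{definition} \label{E}
Let $\E$ be the full subcategory of $\Fun(\Ord^\op,\Q)$ consisting of the towers
\[ n_0 \leftarrow n_1 \leftarrow \cdots \leftarrow n_\beta \leftarrow \cdots \]
such that $r$ takes every map in the tower to an equivalence, and $n_\beta$ is in the image of $G$ for all large $\beta$.
\end{definition}

\begin{lemma} \label{points}
The $\infty$-category $\E$ is locally small, complete, and cocomplete. It has a jointly conservative family of functors to $\cS$ which preserve small limits and colimits.
\end{lemma}

\begin{proof}
Since $r$ is conservative on the image of $G$, each tower in $\E$ is eventually constant. It is therefore right Kan extended from a small initial segment of $\Ord$, and local smallness follows. Both $r$ and $G$ preserve small limits and colimits, and for a small family of towers there is a single ordinal beyond which all terms lie in the image of $G$. So $\E$ is closed under objectwise small limits and colimits. The functors $n \mapsto n_\beta(m)$ form the required family.
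\end{proof}

\begin{prop} \label{intersection}
To each unbounded subset $U \subseteq \Ord$ one can assign a left exact localization $\E_U$ of $\E$ with the following properties.
\begin{enumerate}
\item If $U \subseteq U'$, then $\E_U \subseteq \E_{U'}$.
\item If $(U_i)$ is a family of unbounded subsets with empty intersection, then $\bigcap_i \E_{U_i}$ is equivalent to $\K$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $U^+=\{-1\} \cup U$. Let $\Tow(U)$ be the $\infty$-category of functors $n \colon (U^+)^\op \to \Q$ such that $r$ inverts every map of $n$ and $n_{-1}$ is in the image of $F$. It is closed under objectwise small limits. The conditions force $n_{\min U} \to n_{-1}$ to be a unit for the adjunction $r \dashv F$. Hence forgetting $n_{-1}$ is an equivalence from $\Tow(U)$ to the $\infty$-category of towers on $U$ inverted by $r$. In this way we regard $\E$ as a full subcategory of $\Tow(\Ord)$, closed under small limits.

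Restriction to $U^+$ followed by right Kan extension gives a limit-preserving localization functor $L_U$, with
\[ (L_U n)_\beta = \lim_{\gamma \in U^+,\ \gamma \leq \beta} n_\gamma. \]
The indexing sets are small, nonempty, and totally ordered, hence weakly contractible. Since $r$ preserves limits, it follows that $L_U$ preserves $\Tow(\Ord)$. It also preserves $\E$. Indeed, if $n$ is in $\E$, we can choose $\alpha \in U$ such that $n_\beta$ is in the image of $G$ for all $\beta \geq \alpha$. The tower is then constant from $\alpha$ on, so $(L_Un)_\beta \simeq n_\alpha$ for all $\beta \geq \alpha$. We let $\E_U$ be the essential image of $L_U$ on $\E$. Statement (1) follows from the transitivity of Kan extensions.

For (2), suppose that $n$ lies in every $\E_{U_i}$. We show by induction on $\beta$ that $n_\beta \to n_{-1}$ is an equivalence. Choose $i$ with $\beta \notin U_i$. Then $n_\beta$ is the limit of the $n_\gamma$ with $\gamma \in U_i^+$ and $\gamma<\beta$. By the inductive hypothesis this diagram is constant at $n_{-1}$, and its indexing set is weakly contractible, so its limit is $n_{-1}$.

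Thus $n$ is a constant tower whose value lies in the images of both $F$ and $G$. Conversely, any such tower lies in every $\E_U$. By Lemma \ref{images}, these towers form an $\infty$-category equivalent to $\K$.
\end{proof}

\section{A model category of small presheaves} \label{model}

We now want to exhibit $\E$ as a left exact localization of the homotopy theory of a proper simplicial model category. Until Proposition \ref{lex}, $\E$ can be any locally small complete $\infty$-category.

Take $\E$ to be a minimal quasi-category. It is then an increasing union of full simplicial subsets $\E_\alpha$, for $\alpha \in \Ord$, each having a small set of simplices \cite[2.3.3.8, 5.4.1.2]{htt}. Let $\B$ be the full subcategory of $\Ord^\op \times \E$ on the pairs $(\alpha,e)$ with $e$ in $\E_\alpha$. We call $\alpha$ the \emph{level} of $(\alpha,e)$, and write $\B_{<\alpha}$ for the small full subcategory of objects of level less than $\alpha$.

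\begin{theorem} \label{presheaves}
Let $\V$ be a proper combinatorial simplicial model category. There is a proper simplicial model category $\M$ such that $\M_\infty$ is equivalent to the $\infty$-category of functors $\B^\op \to \V_\infty$ which are left Kan extended from some $\B_{<\alpha}$. In particular, for simplicial sets we have $\M_\infty \simeq \cP(\B)$.
\end{theorem}

Small presheaves on an arbitrary simplicial model for $\B$ need not be closed under strict limits, so we must choose the model with care.

Let $\mu_\alpha$ be the largest of $\aleph_0$, $|\alpha|$, and the number of simplices of $\E_\alpha$. Define a simplicial category $\T$ as follows. Its objects of \emph{level} $\alpha$ are representatives for the isomorphism classes of left fibrations $t \to \E_\alpha$ such that $t$ has an initial object and at most $\mu_\alpha$ simplices. They form a small set. If the level of $s$ is at most that of $t$, then $\T(s,t)$ is the Kan complex $\Map_{/\E}(s,t)$ of maps over $\E$. Otherwise $\T(s,t)$ is empty.

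An example of an object of level $\alpha$ is $\E_\alpha^{e/}=\{e\} \times_{\E_\alpha} \E_\alpha^{\Delta^1}$, for $e$ in $\E_\alpha$. For a general $t$ of level $\alpha$, let $e(t)$ be the image in $\E$ of an initial object. The inclusion of an initial object is left anodyne, so $t$ is homotopy equivalent over $\E_\alpha$ to $\E_\alpha^{e(t)/}$. A map into the latter is a cone with vertex $e(t)$. Hence, for a small simplicial set $X$ and $p \colon X \to \E_\alpha$, we have an equivalence
\begin{equation} \label{cones}
\Map_{/\E}(X,t) \simeq \Map_\E(e(t),\lim p),
\end{equation}
natural in $X$.

\begin{lemma} \label{nerve}
The coherent nerve of $\T$ is equivalent to $\B^\op$, compatibly with levels.
\end{lemma}

\begin{proof}
Work in a larger universe, with the covariant model structure on simplicial sets over $\E$. It is simplicial and presents the $\infty$-category of functors from $\E$ to spaces \cite[2.1.4.8, 2.2.1.2]{htt}. Choose a simplicial fibrant replacement functor $R$ \cite[\S 13.2]{riehl}. Then $Rt$ corresponds to the functor corepresented by $e(t)$. So the level and $R$ together define a functor from the nerve of $\T$ to $\Ord \times \E^\op$, with essential image $\B^\op$.

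Suppose $t$ has level $\alpha$ and $s$ has level at most $\alpha$. Evaluation at an initial object of $s$ identifies $\T(s,t) \to \Map_{/\E}(Rs,Rt)$, up to homotopy, with the map which $t \to Rt$ induces on fibers over $e(s)$. This map is an equivalence, because $\E_\alpha^{e/} \to \E^{e/}$ is a fibrant replacement and is an isomorphism over $\E_\alpha$.
\end{proof}

The category $\T$ does not have strict colimits. However, a strict colimit formed in simplicial sets over $\E$ can be enlarged to an object of $\T$, in a way which loses no maps to objects of high level.

\begin{lemma} \label{extend}
For each $\gamma$ there is an ordinal $f(\gamma)>\gamma$ with the following property. Given $p \colon X \to \E_\gamma$, where $X$ has at most $\mu_\gamma$ simplices, there are an object $s$ of level $f(\gamma)$ and a map $X \to s$ over $\E$ through which every map over $\E$ from $X$ to an object of level at least $f(\gamma)$ factors.
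\end{lemma}

\begin{proof}
Up to isomorphism the maps $p$ form a small set, so we can choose $\beta=f(\gamma)>\gamma$ such that $\E_\beta$ contains a limit of each of them. If $\ell=\lim p$, the limit cone is a map $X \to \E_\beta^{\ell/}$. By the small object argument, factor it as a monomorphism $X \to s$ followed by an acyclic Kan fibration, where $s$ has at most $\mu_\beta$ simplices. Up to isomorphism, $s$ is an object of level $\beta$.

The diagrams $s \to \E$ and $X \to \E$ both have limit $\ell$, and the comparison map between these limits is an equivalence. If $t$ has level at least $\beta$, then $\Map_{/\E}(s,t) \to \Map_{/\E}(X,t)$ is a weak equivalence by \eqref{cones}. It is also a Kan fibration, since $X \to s$ is a monomorphism and $t$ is a left fibration. Hence it is surjective on vertices.
\end{proof}

For a small regular cardinal $\lambda$, say that $\alpha \in \Ord$ is \emph{$\lambda$-closed} if it has cofinality $\lambda$ and $f(\gamma)<\alpha$ for all $\gamma<\alpha$. There are arbitrarily large such ordinals. One takes the supremum of a $\lambda$-sequence in which each term exceeds $f(\gamma)$ for all $\gamma$ up to the earlier terms.

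\begin{lemma} \label{filtered}
If $\alpha$ is $\lambda$-closed, then for every $t$ in $\T$ the restriction of $\T(-,t)$ to $\T_{<\alpha}$ is isomorphic to a small $\lambda$-filtered colimit of representable functors.
\end{lemma}

\begin{proof}
We may assume that $t$ has level at least $\alpha$. Let $J$ be the ordinary category of maps $s \to t$ with $s$ in $\T_{<\alpha}$. Given a $\lambda$-small diagram in $J$, choose $\gamma<\alpha$ which bounds its levels and for which $|\gamma|$ bounds its number of objects. The colimit $X$ of the diagram, in simplicial sets over $\E$, lies over $\E_\gamma$ and has at most $\mu_\gamma$ simplices. By Lemma \ref{extend}, the map $X \to t$ factors through an object of level $f(\gamma)<\alpha$. This gives a cocone in $J$, so $J$ is $\lambda$-filtered.

It remains to show that $\colim_J \T(u,s) \to \T(u,t)$ is bijective on $n$-simplices for each $u$ in $\T_{<\alpha}$. For surjectivity, apply Lemma \ref{extend} to $X=u \times \Delta^n$. For injectivity, since $J$ is filtered, it suffices to consider two maps $u \times \Delta^n \to s$ with the same composite to $t$. Applying Lemma \ref{extend} to their coequalizer, with $\gamma$ the level of $s$, gives a morphism of $J$ which identifies them.
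\end{proof}

\begin{proof}[Proof of Theorem \ref{presheaves}]
Let $\M_\alpha$ be the category of simplicial functors $\T_{<\alpha} \to \V$, with the projective model structure \cite[A.3.3.2]{htt}. Enriched left Kan extension $\Lan_\alpha$ embeds $\M_\alpha$ fully faithfully in the category of simplicial functors $\T \to \V$, and it preserves colimits and tensors. Let $\M$ be the increasing union of the essential images. It is locally small and closed under small colimits and tensors.

For all sufficiently large regular $\lambda$, the $\lambda$-filtered colimits in $\V$ commute with $\lambda$-small limits and preserve fibrations and weak equivalences \cite[2.3, 7.3]{dugger}. We consider only such $\lambda$. If $\alpha$ is $\lambda$-closed, then Lemma \ref{filtered} gives a natural isomorphism
\begin{equation} \label{lan}
(\Lan_\alpha x)(t) \cong \colim_{J} x(s)
\end{equation}
with $J$ a $\lambda$-filtered category. Hence $\Lan_\alpha$ preserves $\lambda$-small limits, objectwise fibrations, and objectwise weak equivalences. It also preserves cotensors with any given small simplicial set, once $\lambda$ is large enough. Every small diagram in $\M$ is $\lambda$-small for some $\lambda$ and comes from $\M_\alpha$ for some $\lambda$-closed $\alpha$. Therefore $\M$ is closed under objectwise small limits and cotensors.

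Define the weak equivalences and fibrations of $\M$ objectwise, and the cofibrations by the left lifting property with respect to acyclic fibrations. Fix $\lambda$, and let $\alpha$ range over the $\lambda$-closed ordinals. By adjunction, $\Lan_\alpha$ takes cofibrations to cofibrations, and takes acyclic cofibrations to maps which lift against all fibrations. So we can factor any map of $\M$, in either of the two ways, by factoring it in some $\M_\alpha$ and applying $\Lan_\alpha$. The retract argument gives the remaining lifting axiom.

The same argument shows that each cofibration is a retract of the extension of a projective cofibration, and so is an objectwise cofibration. Properness, and the cotensor form of the axiom for a simplicial model category, can therefore be checked objectwise in $\V$.

Finally, an object $x$ of $\M_\alpha$ is cofibrant and fibrant if and only if $\Lan_\alpha x$ is. For cofibrancy, note that if $\Lan_\alpha x$ is cofibrant, then $x$ is a retract of its cofibrant replacement by full faithfulness. Thus $\M^{cf}$ is the increasing union of the simplicial categories $\M_\alpha^{cf}$. By \cite[4.2.4.4]{htt} and Lemma \ref{nerve}, the nerve of $\M_\alpha^{cf}$ is equivalent to $\Fun(\B_{<\alpha}^\op,\V_\infty)$. The inclusions between these nerves are left adjoint to restriction, so they are left Kan extensions. This identifies $\M_\infty$ as claimed.
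\end{proof}

\begin{prop} \label{lex}
Suppose that $\E$ is also cocomplete, and has a jointly conservative family of functors to $\cS$ which preserve small limits and colimits. Then $\E$ is equivalent to a left exact localization of $\cP(\B)$.
\end{prop}

\begin{proof}
The Yoneda embedding of $\E$ has a left adjoint $c \colon \cP(\E) \to \E$. For $h$ in the given family, $hc$ preserves colimits and extends $h$, so $hc \simeq h_!$. By Lemma \ref{flat} each $hc$ preserves limits, and hence so does $c$. Thus $\E$ is a left exact localization of $\cP(\E)$, and it suffices to show that $\cP(\E)$ is one of $\cP(\B)$.

Let $\pi \colon \B \to \E$ be the projection. Write $\pi_! \colon \cP(\B) \to \cP(\E)$ for left Kan extension and $\pi^*$ for restriction of presheaves. For $x$ in $\cP(\B)$, the unit map
\begin{equation} \label{unit}
x(\beta,e) \to (\pi_!x)(e)
\end{equation}
is an equivalence for all large $\beta$. Indeed, if $x$ is represented by an object of level $\alpha$, this holds for $\beta \geq \alpha$, and the property passes to small colimits. Now $\cP(\B)$ is complete by Theorem \ref{presheaves}, and its limits are objectwise since it contains the representables. So \eqref{unit} shows that $\pi_!$ preserves limits.

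We claim that $\pi^*$ preserves small presheaves. As it preserves colimits, it is enough to consider $\pi^*ye$, say with $e$ in $\E_\alpha$. Let $b$ have level greater than $\alpha$. In the comma category $b/\B_{\leq \alpha}$, the inclusion of the objects of level $\alpha$ has the right adjoint $(\gamma,e') \mapsto (\alpha,e')$. Hence the value at $b$ of the left Kan extension of a presheaf on $\B_{\leq\alpha}$ can be computed from level $\alpha$ alone. The map $y(\alpha,e) \to \pi^*ye$ is an equivalence at all levels $\geq \alpha$, and its source is extended from $\B_{\leq\alpha}$. Therefore so is its target.

Thus $\pi^*$ is right adjoint to $\pi_!$. By \eqref{unit} and a triangle identity, the counit $\pi_!\pi^*z \to z$ is an equivalence at each $e$, so $\pi^*$ is fully faithful.
\end{proof}

\section{Realization by Bousfield localizations} \label{proof}

We can now complete the proof of Theorem \ref{main}. The same argument applies to many shapes. An object of a category is \emph{weakly initial} if it has a map to every object.

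\begin{theorem} \label{general}
Let $\D$ be a small category with weakly contractible nerve and no weakly initial object. Every locally small cocomplete $\infty$-category $\cC$ is the homotopy limit of a $\D$-diagram of proper simplicial model structures on a single category, in which each functor is the identity functor out of a right Bousfield localization of its target. If $\cC$ is stable, these model categories can be chosen to be stable.
\end{theorem}

The indexing categories for pullbacks and for towers satisfy the hypotheses, so this theorem gives the remaining parts of Theorem \ref{main}.

\begin{proof}
Let $\K=\cC^\op$, and form $\E$ as in Definition \ref{E}. Let $\M$ be the model category of Theorem \ref{presheaves}, with $\V$ the category of simplicial sets. By Lemma \ref{points} and Proposition \ref{lex}, we may regard $\E$ as a left exact localization of $\M_\infty \simeq \cP(\B)$. Each $\E_U$ of Proposition \ref{intersection} is then a left exact localization of $\M_\infty$. By Proposition \ref{loc}, it is presented by a proper simplicial left Bousfield localization $\M_U$ of $\M$. If $U \subseteq U'$, then $\M_U$ is a left Bousfield localization of $\M_{U'}$, and the right Quillen functor $\M_U \to \M_{U'}$ presents the inclusion $\E_U \subseteq \E_{U'}$.

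Choose a function $\beta \mapsto c_\beta$ from $\Ord$ to the objects of $\D$ which takes each value on an unbounded set. Put
\[ U_d=\{\beta \in \Ord \mid \Hom_\D(c_\beta,d) \neq \varnothing\}. \]
Each $U_d$ is unbounded, and $U_d \subseteq U_{d'}$ whenever there is a map $d \to d'$. The intersection of all the $U_d$ is empty, since $\D$ has no weakly initial object. Because $\D$ is weakly contractible, the limit of the full subcategories $\E_{U_d}$ is their intersection, which is $\K$ by Proposition \ref{intersection}. Therefore $d \mapsto (\M_{U_d})^\op$ is a diagram of the required form, with homotopy limit $\K^\op=\cC$.

Now suppose that $\cC$ is stable. Take $\V$ instead to be symmetric spectra with the stable model structure \cite{hss}. Then $\M$ is pointed, and $\M_\infty$ consists of the presheaves of spectra on $\B$ which are extended from some $\B_{<\alpha}$. For $\lambda$-closed $\alpha$, Lemma \ref{filtered} shows that this extension is computed by the filtered colimits \eqref{lan}, for spaces and spectra alike. So it commutes with the functors $\Omega^{\infty}\Sigma^n$. These are jointly conservative and countable in number. Hence a presheaf of spectra lies in $\M_\infty$ exactly when all its constituent presheaves of spaces are small. In other words, $\M_\infty$ is the $\infty$-category $\Sp(\cP(\B))$ of spectrum objects in $\cP(\B)$.

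A left exact reflection acts termwise on spectrum objects. So $\Sp(\E_U)$ is a left exact localization of $\Sp(\cP(\B))$, consisting of the spectrum objects with all terms in $\E_U$. By Proposition \ref{loc} it is presented by a left Bousfield localization of $\M$, which is stable since $\Sp(\E_U)$ is. The intersection of the $\Sp(\E_{U_d})$ is $\Sp(\K)$, and this is equivalent to $\K$ because $\K$ is stable \cite[1.4.2.21]{ha}. We conclude by passing to opposite categories as before.
\end{proof}

\section{Limits in the homotopy theory of model categories} \label{shapes}

One might still hope that model categories have homotopy limits among themselves, different from the ones formed in $\infty$-categories. In this section we rule out that possibility, and determine the shapes for which completeness can fail.

The arguments here are elementary and independent of the previous three sections. They use only \emph{discrete} model categories, in which the weak equivalences are the isomorphisms and every map is both a fibration and a cofibration. These are proper and have functorial factorizations, so the conclusions also hold with Hovey's definition of a model category. Every left adjoint between them is a left Quillen functor.

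\begin{theorem} \label{hovey}
The category $\Ho(\MC)$, obtained from $\MC$ by inverting the Quillen equivalences, has neither weak pullbacks nor weak pushouts. Hence it is not equivalent to the homotopy category of any model category, fibration category, or cofibration category. The same holds for any full subcategory of $\MC$ containing the discrete model categories.
\end{theorem}

\begin{proof}
We use an ordered set of a kind familiar from the study of reflective subcategories; compare \cite{bk} and \cite{kelly}. Let $\Lambda=\Ord+\Ord^\op$ be
\[ 0<1<\cdots<\alpha<\cdots<\alpha^*<\cdots<1^*<0^*. \]
It has all small suprema and infima. Let $\Lambda_0$ and $\Lambda_1$ consist of $\Ord$ together with the $\alpha^*$ for which $\alpha$ is even, respectively odd. Each is isomorphic to $\Lambda$. Each inclusion $\Lambda_i \to \Lambda$ has a right adjoint, which sends a missing element $\alpha^*$ to $(\alpha+1)^*$.

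Suppose that a model category $\mathcal W$ is a weak pullback of $\Lambda_0 \to \Lambda \leftarrow \Lambda_1$ in $\Ho(\MC)$. Taking derived functors, we get functors $\Ho(\mathcal W) \to \Lambda_i$ which agree in $\Lambda$. They take values in $\Lambda_0 \cap \Lambda_1=\Ord$, and these values are bounded by the image of the terminal object. On the other hand, for each $\alpha$ the functors $\{0<1\} \to \Lambda_i$ with $0 \mapsto 0$ and $1 \mapsto \alpha$ are left adjoints which agree in $\Lambda$. They must factor through $\mathcal W$, so every $\alpha$ is a value, a contradiction.

Every morphism of $\Ho(\MC)$ induces a left adjoint between homotopy categories. By passing to right adjoints and opposite categories, the same argument shows that the reflections $\Lambda_0^\op \leftarrow \Lambda^\op \to \Lambda_1^\op$ have no weak pushout. Finally, a homotopy pullback or pushout gives a weak pullback or pushout in the homotopy category, which proves the second statement.
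\end{proof}

\begin{theorem} \label{classification}
For a small category $\D$, the following are equivalent.
\begin{enumerate}
\item The homotopy limit of every diagram $\D \to \MC$ is complete.
\item Each connected component of the idempotent completion of $\D$ contains an object $e$ such that $\Hom(e,-)$ takes all maps of that component to bijections.
\end{enumerate}
If these conditions fail, then some $\D$-diagram of discrete model categories has homotopy limit $\Ord$, and has no limit in the $\infty$-categorical localization of $\MC$ at the Quillen equivalences.
\end{theorem}

\begin{proof}
A limit over $\D$ is the product of the limits over its components, and we can always assign the terminal category to a component. So we may assume that $\D$ is connected.

Suppose (2) holds. The diagram $d \mapsto (\M_d)_\infty$ extends to the idempotent completion, with the same limit. The monoid $\Gamma=\Hom(e,e)$ is a group, and each $\Hom(e,d)$ is a $\Gamma$-torsor. Hence the full subcategory on $e$ is coinitial, and the limit is $\mathcal X^{h\Gamma}$, where $\mathcal X$ is the value at $e$. Since $\Gamma$ acts by equivalences, it suffices to show that $\mathcal X$ is complete.

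For some $d$ there are functors $i \colon \mathcal X \to (\M_d)_\infty$ and $p \colon (\M_d)_\infty \to \mathcal X$ such that $pi \simeq \mathrm{id}$ and $ip$ has a right adjoint $\rho$. Given a small diagram $(x_j)$ in $\mathcal X$, let $m=\lim_j ix_j$. The presheaf $\lim_j \Map(-,x_j)$ is a retract of $\Map(i(-),m)$. The latter is a retract of a representable presheaf, because the composite
\begin{multline*}
\Map(ix,m) \simeq \Map(ipix,m) \simeq \Map(ix,\rho m) \\
\xrightarrow{\ p\ } \Map(x,p\rho m) \xrightarrow{\ i\ } \Map(ix,ip\rho m) \to \Map(ix,m)
\end{multline*}
is the identity. As a retract of $(\M_d)_\infty$, the $\infty$-category $\mathcal X$ is idempotent complete. So $\lim_j \Map(-,x_j)$ is representable, and (1) follows.

Now suppose (2) fails. Let $Y=\coprod_{c \in \D} \Hom(c,-)$, a functor with nonempty values. We claim that no functor $Z \colon \D \to \Sets$ which has nonempty values and inverts all maps admits a map to $Y$. Otherwise, after passing to a summand, such a $Z$ would map to some $\Hom(c,-)$. Let $Z_c$ be the functor corepresented by $c$ on the groupoid completion of $\D$. An element of $Z(c)$ gives a composite
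\[ Z_c \to Z \to \Hom(c,-) \to Z_c, \]
which is invertible, as is every endomorphism of $Z_c$. So $Z_c$ is a retract of $\Hom(c,-)$. It is therefore corepresented by an object $e$ as in (2), which proves the claim.

Define a category $\M_d$ as an ordinal sum over the ordered set $\Lambda$ of the previous proof. At each level $\alpha$ we place the terminal category, and at each level $\alpha^*$ the category of nonempty small sets over $Y(d)$. There is exactly one map from any object to any object of higher level, and none to objects of lower level.

The category $\M_d$ has initial object $0$. A nonempty small diagram with all levels in $\Ord$ has their supremum as its colimit. Any other nonempty small diagram has a highest level, and its colimit is the colimit of the part at that level.

We next describe limits. The terminal object is $Y(d)$ at level $0^*$. A diagram which meets $\Ord$ has its lowest object as its limit. Consider any other nonempty small diagram. If it has a lowest level, and the part at that level has a nonempty limit in sets over $Y(d)$, then that is its limit. Otherwise cones exist exactly from the objects lying below all its levels, and they are unique. The limit is then the terminal object at the highest level below the diagram.

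A map $d \to d'$ induces $\M_d \to \M_{d'}$ by composition with $Y(d) \to Y(d')$, and this assignment is strictly functorial. The functor has a right adjoint, which fixes $\Ord$. It sends a set over $Y(d')$ at level $\alpha^*$ to its pullback to $Y(d)$ if that is nonempty, and otherwise to $Y(d)$ at level $(\alpha+1)^*$. We thus have a $\D$-diagram of discrete model categories.

An object of its homotopy limit is a family of objects with compatible isomorphisms. They all have the same level, since $\D$ is connected, and by the claim this level lies in $\Ord$. So the homotopy limit is $\Ord$, which is not complete. Finally, a limit $\mathcal W$ in the localization of $\MC$ would give a functor $\mathcal W_\infty \to \Ord$, necessarily bounded. The cones $\{0<1\} \to \M_d$ with $0 \mapsto 0$ and $1 \mapsto \alpha$ would all factor through it, which is impossible.
\end{proof}

\begin{example}
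Condition (2) holds for groupoids and for categories with an initial object. For a poset, it says that each component has a least element. It fails for pullbacks, equalizers, and towers. It also fails for the simplex category, and hence for the cosimplicial homotopy limits which occur in descent.
\end{example}

\end{document}
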